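\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An Elementary Fifth-Order Counterexample to the\\ Gaussian Completely Monotone Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu and Sellke showed by certified numerical integration that the Gaussian completely monotone conjecture fails on \(\R\) at order five. We give a short proof of their theorem that needs no computer. Our density is \((1+x^2)^{6/5}\) times a slowly varying cutoff, and the sign of the fifth derivative of its entropy comes down to a sum of four rational numbers.
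\end{abstract}

\section{Introduction}\label{sec:intro}

Run the heat equation \(\partial_tg=\partial_x^2g\) from a probability measure \(\mu\) on \(\R\). Its solution and the associated entropy are
\[
   g_t=p_t*\mu,\qquad p_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)},\qquad
   H_\mu(t)=\int_\R g_t\log g_t\dd x .
\]
Cheng and Geng \cite{CG15} proved the inequality
\begin{equation}\label{eq:GCM}
   (-1)^mH_\mu^{(m)}(t)\ge0,\qquad t>0,
\end{equation}
for \(1\le m\le4\) and conjectured it for every \(m\ge 1\). This is the Gaussian completely monotone (GCM) conjecture. It would follow from McKean's Gaussian optimality conjecture \cite{McK66}, which in turn would follow from the entropy power conjecture \cite{Tos15,Wan24a}.

Gu and Sellke \cite{GS26} refuted all three by showing that \eqref{eq:GCM} fails at \(m=5\). Their measure has seventeen atoms, and their proof combines \(22\) integrals enclosed in ball arithmetic with a tail estimate. They also deduced that \eqref{eq:GCM} fails at some unspecified order for a log-concave measure. Zou, Fan, Gao and Wang \cite{ZFGW26b} then gave an analytic construction of log-concave counterexamples at all sufficiently large orders. Such examples cannot reach order five, since log-concave measures satisfy \eqref{eq:GCM} for \(m\le5\) \cite{ZAG18,Wan24b}. We know of no earlier computer-free proof at that order.

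We prove the main theorem of \cite{GS26} by a calculation that can be done by hand.

\begin{theorem}[Gu--Sellke]\label{thm:main}
The inequality \(H_\mu^{(5)}(t_0)>0\) holds for some probability measure \(\mu\) on \(\R\) and some \(t_0>0\).
\end{theorem}

The fifth derivative is the integral of the density against a polynomial in its logarithmic derivatives. The key observation is that this integral still converges for the growing function \((1+x^2)^{6/5}\), where it can be evaluated exactly and has the sign we want. Dominated convergence then carries the sign over to a probability density.

Two ingredients come from earlier work. Polynomial formulas for entropy derivatives, such as the one in Lemma~\ref{lem:formula}, go back to Ledoux's calculus of iterated gradients \cite{Led95,Led16}; see also \cite{MPS23,Wan24b}. We derive the one we need from scratch. The device of computing at time zero with a nonintegrable profile and then applying a wide envelope was used in \cite{ZFGW26a,ZFGW26b}, with periodic profiles and Gaussian envelopes. What is new here is the power-law profile and its exact evaluation.

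\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For \(0\le\eps\le1\), put
\[
   f_\eps(x)=\frac{(1+x^2)^{6/5}}{(1+\eps^2x^2)^3}.
\]
When \(\eps>0\), this function decays like \(|x|^{-18/5}\), so it normalizes to a probability measure \(\mu_\eps=Z_\eps^{-1}f_\eps\dd x\) of finite variance. We prove Theorem~\ref{thm:main} in the following form.

\begin{proposition}\label{prop:main}
If \(\eps>0\) is small enough, then \(H_{\mu_\eps}^{(5)}(t)>0\) for all sufficiently small \(t>0\).
\end{proposition}

For a smooth function \(u\), write \(u_k=\partial_x^ku\) and
\[
   Q(u)=u_5^2-20u_2u_4^2-30u_3^2u_4+120u_2^2u_3^2-24u_2^5 .
\]
For a smooth positive function \(f\), not necessarily integrable, set
\[
   J(f)=\int_\R f\,Q(\log f)\dd x
\]
whenever this integral converges absolutely.

\begin{lemma}[The fifth derivative]\label{lem:formula}
Let \(\mu\) have a smooth positive density \(f\) such that \(f\log f\) is integrable and \((\log f)^{(k)}\) is bounded for each \(k\ge1\). Then \(H_\mu^{(5)}(t)\to-16J(f)\) as \(t\downarrow0\).
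\end{lemma}

\begin{proof}
Write \(g=g_t\) and \(u=\log g\). By hypothesis \(|f^{(k)}|\le M_kf\) for some constants \(M_k\). In particular \(f'\) is integrable, so \(f\) and its derivatives are bounded. Convolving with \(p_t\) gives \(|\partial_x^kg|\le M_kg\). Hence each \(u_k\) with \(k\ge1\) is bounded uniformly in \((x,t)\), and the case \(k=2\) gives \(|u-\log f|\le M_2t\).

Let \(F\) be either \(u\) or a polynomial in \(u_1,u_2,\dots\). On bounded time intervals, \(gF\) and each of its derivatives are then dominated by a multiple of the integrable function \(f(1+|\log f|)\). So we may differentiate under the integral sign, and \(\int\partial_x^2(gF)\dd x=0\). Therefore
\[
   \frac{d}{dt}\int_\R gF\dd x=\int_\R(\partial_t-\partial_x^2)(gF)\dd x=\int_\R g\,DF\dd x,
   \qquad D=\partial_t-\partial_x^2-2u_1\partial_x .
\]

We apply \(D\) five times to \(u\). The equation \(\partial_tu=u_2+u_1^2\) gives \(Du_k=\partial_x^k(u_1^2)-2u_1u_{k+1}\), that is,
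\[
   Du=-u_1^2,\qquad Du_1=0,\qquad Du_2=2u_2^2,\qquad Du_3=6u_2u_3,\qquad Du_4=8u_2u_4+6u_3^2 .
\]
The product rule \(D(AB)=A\,DB+B\,DA-2\,\partial_xA\,\partial_xB\) now yields
\begin{align*}
   D(u_1^2)&=-2u_2^2, & D(u_4^2)&=16u_2u_4^2+12u_3^2u_4-2u_5^2,\\
   D(u_2^2)&=4u_2^3-2u_3^2, & D(u_2u_3^2)&=14u_2^2u_3^2-4u_3^2u_4-2u_2u_4^2,\\
   D(u_3^2)&=12u_2u_3^2-2u_4^2, & D(u_2^4)&=8u_2^5-12u_2^2u_3^2,\\
   D(u_2^3)&=6u_2^4-6u_2u_3^2.
\end{align*}
Thus
\[
   D^2u=2u_2^2,\quad D^3u=-4(u_3^2-2u_2^3),\quad
   D^4u=8(u_4^2-12u_2u_3^2+6u_2^4),\quad D^5u=-16Q(u).
\]
Hence \(H_\mu^{(5)}(t)=-16J(g_t)\). As \(t\downarrow0\), we have \(\partial_x^kg_t\to f^{(k)}\) pointwise, and dominated convergence finishes the proof.
\end{proof}

\begin{lemma}[An exact integral]\label{lem:sign}
The function \(f_0(x)=(1+x^2)^{6/5}\) satisfies \(J(f_0)<0\).
\end{lemma}

\begin{proof}
Substitute \(x=\tan\theta\) with \(|\theta|<\pi/2\), and write \(c=\cos\theta=(1+x^2)^{-1/2}\). Since \((1-ix)^{-1}=ce^{i\theta}\), the derivatives of \(\ell(x)=\log(1+x^2)=2\operatorname{Re}\log(1-ix)\) are
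\begin{equation}\label{eq:ell}
   \ell^{(k)}(x)=-2(k-1)!\,c^k\operatorname{Re}\bigl(i^ke^{ik\theta}\bigr),\qquad k\ge1 .
\end{equation}
For \(u=\log f_0\) and \(a=12/5\), this reads
\[
   u_2=ac^2\cos2\theta,\quad u_3=-2ac^3\sin3\theta,\quad
   u_4=-6ac^4\cos4\theta,\quad u_5=24ac^5\sin5\theta .
\]
So \(Q(u)=288a^2c^{10}\,T\), where (all decimals are exact)
\[
   T=2\sin^25\theta-6\cos2\theta\cos^24\theta+6\sin^23\theta\cos4\theta
     +9.6\cos^22\theta\sin^23\theta-1.152\cos^52\theta .
\]
Put \(C_j=\cos2j\theta\). Expanding the five terms in order by the product-to-sum formulas gives
\begin{align*}
   T&=(1-C_5)-1.5\,(2C_1+C_3+C_5)+1.5\,(2C_2-C_1-C_5)\\
    &\qquad+1.2\,(2-C_1+2C_2-2C_3-C_5)-0.072\,(10C_1+5C_3+C_5)\\
    &=3.4-6.42\,C_1+5.4\,C_2-4.26\,C_3-5.272\,C_5 .
\end{align*}
Since \(f_0\dd x=c^{-22/5}\dd\theta\), we obtain
\[
   J(f_0)=288a^2\,(3.4I_0-6.42I_1+5.4I_2-4.26I_3-5.272I_5),
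   \qquad I_j=\int_{-\pi/2}^{\pi/2}c^{28/5}C_j\dd\theta .
\]

The \(I_j\) are classical beta integrals, and only their ratios are needed. Integrating
\[
   \frac{d}{d\theta}\Bigl[c^{33/5}\sin\bigl((2j+1)\theta\bigr)\Bigr]
   =\tfrac15c^{28/5}\bigl[(19+5j)C_{j+1}-(14-5j)C_j\bigr]
\]
over \((-\pi/2,\pi/2)\) shows that \(I_{j+1}=\frac{14-5j}{19+5j}I_j\). For \(j=0,\dots,4\) these factors are
\[
   \frac{14}{19},\qquad\frac38,\qquad\frac4{29},\qquad-\frac1{34},\qquad-\frac2{13}.
\]
As \(I_0>0\), we have \(I_5>0\). Dropping the term \(-5.272I_5\) leaves
\begin{equation}\label{eq:sum}
   \frac{J(f_0)}{288a^2I_0}
   <3.4-6.42\cdot\frac{14}{19}+5.4\cdot\frac{21}{76}-4.26\cdot\frac{21}{551}
   =\frac{3.07}{19}-\frac{89.46}{551}=-\frac{0.43}{551},
\end{equation}
which is negative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let \(r=\sqrt{1+x^2}\). We have \(\log f_\eps(x)=\frac65\ell(x)-3\ell(\eps x)\) and \(\eps^2/(1+\eps^2x^2)\le r^{-2}\), so \eqref{eq:ell} gives
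\begin{equation}\label{eq:decay}
   |(\log f_\eps)^{(k)}|\le9(k-1)!\,r^{-k},\qquad k\ge1,\quad 0\le\eps\le1 .
\end{equation}
Every monomial of \(Q\) contains ten derivatives in total, and \(f_\eps\le r^{12/5}\). Hence \(|f_\eps Q(\log f_\eps)|\) is at most a constant times the integrable function \(r^{-38/5}\), uniformly in \(\eps\). By dominated convergence \(J(f_\eps)\to J(f_0)\) as \(\eps\downarrow0\), so Lemma~\ref{lem:sign} gives \(J(f_\eps)<0\) for all small \(\eps>0\).

Fix such an \(\eps\). By \eqref{eq:decay} and the decay of \(f_\eps\), Lemma~\ref{lem:formula} applies to \(\mu_\eps\), and
\[
   \lim_{t\downarrow0}H_{\mu_\eps}^{(5)}(t)=-16Z_\eps^{-1}J(f_\eps)>0 .\qedhere
\]
\end{proof}

\begin{remark}
The proof is complete, but one can also name a value of \(\eps\): the choice \(\eps=10^{-4}\) works. Since \(I_0\ge\int_{-\pi/2}^{\pi/2}c^6\dd\theta=5\pi/16\), inequality \eqref{eq:sum} gives \(J(f_0)<-1\). Let \(b_k\) denote the right side of \eqref{eq:decay}. Then \eqref{eq:ell} gives
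\[
   |(\log f_\eps)^{(k)}-(\log f_0)^{(k)}|\le\tfrac23\eps^2r^2b_k\quad(k\ge2),
\]
and also \(0\le f_0-f_\eps\le3\eps^2r^2f_0\). Each term of \(Q\) has at most five factors, and at \(u_k=b_k\) the absolute values of the terms sum to less than \(6\cdot10^6r^{-10}\). Consequently, for \(\eps=10^{-4}\),
\[
   |J(f_\eps)-J(f_0)|\le\bigl(\tfrac{10}3+3\bigr)\cdot6\cdot10^6\,\eps^2\int_\R r^{-28/5}\dd x
   \le0.38\int_\R r^{-4}\dd x=0.19\pi<1 .
\]
\end{remark}

\end{document}
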